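\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=2.5cm,right=3cm,left=3cm,bottom=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Asa}{\mathcal{A}^{\mathrm{sa}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dO}{d_{\OO_\Lambda,D_\Lambda}}
\newcommand{\inner}[1]{\left<#1\right>}

\title{Distances in a geometry with a cut-off:\\[3pt]
a short proof of their equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

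\begin{document}
\maketitle

\begin{abstract}
Truncating a spectral triple by a finite-rank projection gives three distances
on the states of the truncated system. D'Andrea, Lizzi and Martinetti stated
conditions for these distances to be strongly equivalent. We give a proof of a
few lines: one inequality comes from lifting a basis, the other from
compressing a commutator. One of their three alternative conditions is in fact
not sufficient. We show this by an example of rank two, and replace that
condition by a necessary and sufficient one. The rest of their statement is
proved under the original hypotheses. We also give a short proof of their
Gromov-Hausdorff convergence result, in which the limit is identified with the
whole state space.
\end{abstract}

\tableofcontents

%%% ======================================================================
\section{Introduction}

An observer who has access to finitely many modes of a field sees only a
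finite-dimensional part of the geometry, and would like to know how the
distances measured there compare with the true ones. In noncommutative geometry
the space is a spectral triple $(\A,\HH,D)$, the accessible modes span the range
of a finite-rank projection $P_\Lambda$, and distances are given by Connes'
formula \cite{Con89}. In this formula one can truncate nothing, or the Dirac
operator, or both the Dirac operator and the algebra. This yields three
distances on truncated states,
\[
d^\flat_{\A,D}\;,\qquad d^\flat_{\A,D_\Lambda}\;,\qquad \dO\;,
\]
whose definitions are recalled in \S\ref{sec:prelim}.

They were compared by D'Andrea, Lizzi and Martinetti. The main result of their
comparison \cite[Prop.~3.5]{DLM14} assumes that the seminorm
$L_\Lambda=\|[D_\Lambda,\,\cdot\,]\|$ is Lipschitz, i.e.~vanishes only on
scalars. It asserts that $\dO$ is then strongly equivalent to
$d^\flat_{\A,D_\Lambda}$, and also to $d^\flat_{\A,D}$ provided one of the
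following holds:
\begin{center}
i) $L_D=\|[D,\,\cdot\,]\|$ is Lipschitz;\quad
ii) $P_\Lambda$ commutes with $\A$;\quad
iii) $P_\Lambda$ commutes with $D$.
\end{center}
Case i) is false as stated, so it cannot be part of any proof. We prove all the
other assertions, and determine exactly what has to replace i).

The argument of \cite{DLM14}, which is the only one we know of, passes to
traceless operators and defines two auxiliary seminorms by optimizing over the
fibres of the compression map. It then rewrites the distances in terms of these
seminorms, and checks case by case that they are norms. None of these steps is
needed. To bound a supremum from below it is enough to have one test element in
each fibre, and any linear choice which respects the units will do.

Comparing distances through a map that goes back from the truncated system to the
algebra is an idea of Rieffel \cite{Rie04}, developed for spectral truncations
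by van Suijlekom \cite{vS21}. Their maps are positive approximate inverses,
constructed from the symmetries of each example. Ours is an exact right inverse
and is not required to be positive, which is why it always exists. The opposite
inequality is already in \cite[Prop.~3.6]{DLM14} (see also \cite{vS21}); we
include its two-line proof.

\medskip

The results are the following.

\begin{list}{$-$}{\itemsep=2pt \itemindent=2em \leftmargin=0em}
\item\emph{Equivalence of the distances:} Prop.~\ref{prop:main} contains the
first assertion of \cite[Prop.~3.5]{DLM14} and cases ii) and iii), with a single
proof. It also gives one of the two inequalities of case i).

\item\emph{The remaining case:} the other inequality can fail
(Example~\ref{ex:counter}). By Prop.~\ref{prop:finite}, it holds if and only if
$d^\flat_{\A,D}$ is finite. In particular the conclusion of case i) is true for
compact quantum metric spaces.

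\item\emph{Gromov-Hausdorff convergence:} in Prop.~\ref{prop:GH} we recover the
convergence of truncated state spaces \cite[Prop.~4.3]{DLM14}, with no
truncation of density matrices. The separation argument used there is not new.
It is the one behind \cite[Thm.~4.3.9]{KR83}, and was applied to truncations by
Gaudillot-Estrada and van Suijlekom \cite[Prop.~15]{GvS23} and by Leimbach
\cite[\S2]{Lei24}.
\end{list}

%%% ======================================================================
\section{Preliminaries}\label{sec:prelim}

We fix the notation, which is that of \cite{DLM14}, and record one fact of
linear algebra.

\subsection{Spectral distance}

Throughout, $(\A,\HH,D)$ is a unital spectral triple. Thus $\A\subset\B(\HH)$ is
a $*$-algebra containing the identity operator, $D$ is self-adjoint with compact
resolvent, and every $a\in\A$ preserves $\dom(D)$ and has a bounded commutator
with $D$. We write $\St(\A)$ for the state space of the norm closure $A$ of
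$\A$, and $\NN(\A)$ for the set of normal states, i.e.~those given by a density
matrix on $\HH$.

If $T$ is $D$ or a bounded self-adjoint operator, we set $L_T(a):=\|[T,a]\|$ and
\begin{equation}
d_{\A,T}(\varphi,\psi):=\sup\big\{\varphi(a)-\psi(a)\,:\,a\in\Asa,\;
L_T(a)\leq1\big\}\;,\qquad\varphi,\psi\in\St(\A)\;.
\end{equation}
The value $+\infty$ is allowed. A seminorm is \emph{Lipschitz} if it vanishes
only on multiples of the unit. The pair $(\Asa,L_D)$ is a \emph{compact quantum
metric space} if $L_D$ is Lipschitz and $d_{\A,D}$ induces the weak$^*$ topology
on $\St(\A)$ \cite{Rie99}. The distance is then finite, since the classes of
states at finite distance from one another are open and $\St(\A)$ is connected.

Two distances $d,d'$ on a set are \emph{strongly equivalent} if
$\alpha d\leq d'\leq\beta d$ for some constants $\alpha,\beta>0$.

\subsection{Truncated distances}

Let $P=P_\Lambda$ be a non-zero finite-rank projection. We define
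\begin{equation}
\pi_\Lambda(a):=PaP\;,\qquad \OO_\Lambda:=\pi_\Lambda(\Asa)\;,\qquad
D_\Lambda:=PDP\;,\qquad L_\Lambda:=L_{D_\Lambda}\;.
\end{equation}
Whenever $D_\Lambda$ appears it is understood that $P\HH\subset\dom(D)$, as is
needed for $PDP$ to be defined on $\HH$. The real vector space $\OO_\Lambda$ is
finite-dimensional, with unit $P=\pi_\Lambda(1)$. Its states are the positive
linear functionals with value $1$ on $P$, and they form the set
$\St(\OO_\Lambda)$. Since $\pi_\Lambda$ is positive and unital, each of them
gives a state $\varphi^\sharp:=\varphi\circ\pi_\Lambda$ of $\A$. The distances
to be compared on $\St(\OO_\Lambda)$ are
\begin{align}
\dO(\varphi,\psi)&:=\sup\big\{\varphi(b)-\psi(b)\,:\,b\in\OO_\Lambda,\;
L_\Lambda(b)\leq1\big\}\;,\\
d^\flat_{\A,T}(\varphi,\psi)&:=d_{\A,T}(\varphi^\sharp,\psi^\sharp)\;,
\qquad T=D\text{ or }D_\Lambda\;.
\end{align}

\begin{lemma}\label{lemma:lin}
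Let $p,q$ be seminorms on a finite-dimensional real vector space $V$. If $q$
vanishes on $\ker p$, then $q\leq Cp$ for some $C>0$.
\end{lemma}

\begin{proof}
Both descend to $V/\ker p$. There $p$ is a norm, and the continuous function $q$
is bounded on its compact unit ball.
\end{proof}

%%% ======================================================================
\section{Truncations}

We first prove the equivalence of the distances, and then turn to condition i).

\subsection{Equivalence of the distances}

\begin{prop}\label{prop:main}
Assume that $L_\Lambda$ is Lipschitz on $\OO_\Lambda$, and let $T$ be
$D_\Lambda$ or $D$. There is a constant $C>0$ such that
\begin{equation}\label{eq:lift}
\dO\leq C\,d^\flat_{\A,T}\;.
\end{equation}
If $P$ commutes with $T$ or with $\A$, then also
\begin{equation}\label{eq:compress}
d^\flat_{\A,T}\leq\dO\;.
\end{equation}
Hence $\dO$ is strongly equivalent to $d^\flat_{\A,D_\Lambda}$, and in cases ii)
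and iii) to $d^\flat_{\A,D}$.
\end{prop}

\begin{proof}
Lifting a basis of $\OO_\Lambda$ that contains $P$, we get a linear map
$s:\OO_\Lambda\to\Asa$ with $\pi_\Lambda\circ s=\mathrm{id}$ and $s(P)=1$. The
seminorm $L_T\circ s$ vanishes on $\R P=\ker L_\Lambda$, so
$L_T\circ s\leq CL_\Lambda$ by Lemma~\ref{lemma:lin}. Thus $L_\Lambda(b)\leq1$
implies
\[
\varphi(b)-\psi(b)=\varphi^\sharp(s(b))-\psi^\sharp(s(b))
\leq C\,d^\flat_{\A,T}(\varphi,\psi)\;,
\]
which proves \eqref{eq:lift}.

If $P$ commutes with $T$ or with $a\in\Asa$, then $PTaP=PTPaP$ and $PaTP=PaPTP$,
so that $P[T,a]P=[D_\Lambda,PaP]$. Thus $L_T(a)\leq1$ implies
$L_\Lambda(PaP)\leq1$, and
\[
\varphi^\sharp(a)-\psi^\sharp(a)=\varphi(PaP)-\psi(PaP)\leq\dO(\varphi,\psi)\;,
\]
which proves \eqref{eq:compress}. For the last assertion, note that $P$ always
commutes with $D_\Lambda$.
\end{proof}

\subsection{Projections with no commutation property}

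For $T=D$, inequality \eqref{eq:lift} requires none of the conditions i), ii),
iii). The only obstruction to a reverse inequality is that $d^\flat_{\A,D}$ may
take the value $+\infty$.

\begin{prop}\label{prop:finite}
Assume that $L_\Lambda$ is Lipschitz on $\OO_\Lambda$. Then $d^\flat_{\A,D}$ and
$\dO$ are strongly equivalent if and only if $d^\flat_{\A,D}$ is finite. This is
the case if $(\Asa,L_D)$ is a compact quantum metric space, or if $L_D$ is
Lipschitz and $\A$ is finite-dimensional.
\end{prop}

\begin{proof}
Lemma~\ref{lemma:lin}, with $p=L_\Lambda$ and $q(b)=|\varphi(b)-\psi(b)|$, shows
that $\dO$ is finite. So the condition is necessary.

Conversely, let $d^\flat_{\A,D}$ be finite. If all states take the same value on
$b\in\OO_\Lambda$, then $b\in\R P$, as one sees from vector states. Since
$\OO_\Lambda$ is finite-dimensional, finitely many differences of states
$\varphi_j-\psi_j$ already have common kernel $\R P$. By Lemma~\ref{lemma:lin},
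$L_\Lambda(b)\leq c\sum_j|\varphi_j(b)-\psi_j(b)|$ for some $c>0$. Hence for
$a\in\Asa$ with $L_D(a)\leq1$,
\[
L_\Lambda(PaP)\leq C':=1+c\sum\nolimits_j d^\flat_{\A,D}(\varphi_j,\psi_j)
<\infty\;.
\]
This gives $d^\flat_{\A,D}\leq C'\dO$, and \eqref{eq:lift} gives the other
inequality.

In the two special cases $d_{\A,D}$ is finite on all of $\St(\A)$. For the first
this was noted in \S\ref{sec:prelim}, and for the second it follows from
Lemma~\ref{lemma:lin} with $p=L_D$.
\end{proof}

\subsection{Example: a weighted half-line}

Kyed and Nest showed that a unital spectral triple can have states at infinite
distance even though $L_D$ is Lipschitz \cite[Thm.~B]{KN23}. To disprove case
i), we need two such states that moreover come from a truncation with
$L_\Lambda$ Lipschitz. We use a direct sum of two-point spaces, a construction
studied by Christensen and Ivan \cite{CI07}.

\begin{ex}\label{ex:counter}
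Let $\A$ be the algebra of eventually constant complex sequences
$a=(a_n)_{n\geq0}$, and let $\HH$ have orthonormal basis
$\{e_n^+,e_n^-\}_{n\geq1}$. With $\lambda_n:=\log(n+1)$, set
\begin{equation}
a\,e_n^+=a_{n-1}e_n^+\;,\qquad a\,e_n^-=a_ne_n^-\;,\qquad
D\,e_n^\pm=\lambda_ne_n^\mp\;.
\end{equation}
The operator $D$ is self-adjoint on its natural domain, which $\A$ preserves,
and has compact resolvent because $\lambda_n\to\infty$. One has
$[D,a]e_n^\pm=\pm\lambda_n(a_{n-1}-a_n)e_n^\mp$, so
\begin{equation}
L_D(a)=\max_{n\geq1}\lambda_n|a_n-a_{n-1}|\;.
\end{equation}
Thus $(\A,\HH,D)$ is a unital spectral triple and $L_D$ is Lipschitz.

Let $P$ be the projection on the span of the orthonormal vectors
\begin{equation}
u:=e_1^+\;,\qquad v:=\sum_{n\geq1}\frac{e_n^-}{\sqrt{n(n+1)}}\;.
\end{equation}
Both lie in the domain of every power of $D$. In the basis $u,v$, with
$\mu:=\lambda_1/\sqrt2$,
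\begin{equation}
D_\Lambda=\begin{pmatrix}0&\mu\\ \mu&0\end{pmatrix}\;,\qquad
\pi_\Lambda(a)=\diag\bigg(a_0\,,\;\sum_{n\geq1}\frac{a_n}{n(n+1)}\bigg)\;.
\end{equation}
So $\OO_\Lambda$ consists of all real diagonal matrices, and
$L_\Lambda(\diag(x,y))=\mu|x-y|$ is Lipschitz. It is even Lipschitz on $\Asa$,
since $[D_\Lambda,a]u=\mu(a_0-a)v$ vanishes only for constant $a$. All the
hypotheses of case i) are therefore satisfied.

Let $\varphi_u,\varphi_v\in\St(\OO_\Lambda)$ be the vector states of $u$ and
$v$. Then $\dO(\varphi_v,\varphi_u)=1/\mu$. On the other hand, for $m\geq1$ the
sequence $a^{(m)}_n:=\sum_{k=1}^{\min(n,m)}\lambda_k^{-1}$ belongs to $\Asa$,
satisfies $L_D(a^{(m)})=1$, and gives
\begin{equation}\label{eq:diverge}
\varphi_v^\sharp(a^{(m)})-\varphi_u^\sharp(a^{(m)})
=\sum_{k=1}^m\frac1{\lambda_k}\sum_{n\geq k}\frac1{n(n+1)}
=\sum_{k=1}^m\frac1{k\log(k+1)}\;.
\end{equation}
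This diverges as $m\to\infty$. Hence
$d^\flat_{\A,D}(\varphi_v,\varphi_u)=\infty$, and the two distances are not
strongly equivalent.\hfill$\square$
\end{ex}

\begin{rem}
The proof in \cite{DLM14} expresses $d^\flat_{\A,D}$ through a quantity $L'(b)$,
defined as the supremum of $L_D$ on the fibre $\pi_\Lambda^{-1}(b)$. The
seminorm that computes this distance is the infimum. Making this change, and the
same one for $D_\Lambda$, repairs the argument except in case i), where an
infimum of positive numbers may be zero. In Example~\ref{ex:counter}, dividing
$a^{(m)}$ by the sum \eqref{eq:diverge} gives lifts of $\diag(0,1)$ on which
$L_D$ tends to zero.
\end{rem}

%%% ======================================================================
\section{Convergence of truncations}

We now let the cut-off grow. Let $\{P_N\}$ be an increasing sequence of non-zero
finite-rank projections converging weakly to $1$, and $\OO_N:=P_N\Asa P_N$. The
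subspace $\bigcup_NP_N\HH$ is dense in $\HH$, because
$\|\xi-P_N\xi\|^2=\inner{\xi,(1-P_N)\xi}\to0$ for all $\xi\in\HH$.

\begin{prop}\label{prop:GH}
The weak$^*$ closure of $\NN(\A)$ is $\St(\A)$. If $(\Asa,L_D)$ is a compact
quantum metric space, then $(\St(\OO_N),d^\flat_{\A,D})$ converges to
$(\St(\A),d_{\A,D})$ in the Gromov-Hausdorff distance.
\end{prop}

\begin{proof}
Let $K_N\subset\St(\A)$ be the convex hull of the states
$\inner{\xi,\,\cdot\;\xi}$, with $\xi$ a unit vector of $P_N\HH$. These sets
increase, so their union $K$ is convex. Suppose that a state $\varphi$ is not in
the weak$^*$ closure of $K$. The Hahn-Banach theorem gives $a=a^*\in A$ and
$c\in\R$ such that $\omega(a)\leq c<\varphi(a)$ for all $\omega\in K$. Then
$\inner{\xi,a\xi}\leq c\|\xi\|^2$ on a dense subspace of $\HH$, so $a\leq c1$
and $\varphi(a)\leq c$, a contradiction. Hence $K$ is dense in $\St(\A)$, and so
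is the larger set $\NN(\A)$.

For a compact quantum metric space, it follows that the open balls of any radius
$\epsilon>0$ centred in $K$ cover the compact space $\St(\A)$. Finitely many of
them suffice, and for all large $N$ their centres lie in
$K_N\subset\St(\OO_N)^\sharp$. So $\St(\OO_N)^\sharp$ is at Hausdorff distance
at most $\epsilon$ from $\St(\A)$. This concludes the proof, since $\sharp$ is
an isometry by the definition of $d^\flat_{\A,D}$.
\end{proof}

%%% ======================================================================
\end{document}
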